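\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbf F}_p}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\def\OO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\def\x{{\mathbf x}}
\def\ph{\varphi}
\def\ra{\rightarrow}
\def\Dg{D^{\mathrm{gr}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{Chain complexes built from a single Frobenius pushforward}
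\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Koszul complex of a Noetherian local ring of prime characteristic becomes the sum of its homology after one restriction along the Frobenius map. It follows that the Frobenius map itself, without iteration, detects finite projective dimension. It also follows that the first Frobenius pushforward of a compact generator generates the bounded derived category of any $F$-finite Noetherian scheme.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about what can be built from the Frobenius pushforward of a chain complex over a commutative Noetherian ring $R$ of prime characteristic $p$. We write $\ph$ for the Frobenius map $r\mapsto r^p$, and $\ph^e_*N$ for the complex $N$ with $R$ acting through $\ph^e$. We say that $N$ \emph{finitely builds} $M$ if $M$ can be reached from $N$ in the derived category $D(R)$ by finitely many shifts, cones and retracts. A complex is \emph{finite} if its total homology is finitely generated.

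Our first goal concerns a finitely generated module $M$ over a local ring. Peskine and Szpiro \cite{PS} proved that if $M$ has finite projective dimension, then $\Tor_i^R(M,\ph^e_*R)=0$ for all $i,e>0$. In 1974 Herzog \cite{Her} proved a converse, assuming this vanishing for all $i>0$ and infinitely many $e$. To the best of our knowledge it has since been an open problem whether the single value $e=1$ is enough (see \cite{Mil} and \cite{DLM} for this circle of questions). We show that it is enough over every local ring. Moreover $\ph_*R$ can be replaced by $\ph_*N$ for any finitely generated $N\neq0$, and only $c+1$ consecutive Tor modules need to vanish, where $c$ is the embedding dimension (Corollary \ref{cor:herzog}). There is also a version for arbitrary modules (Corollary \ref{cor:flat}).

Our second goal concerns chain complexes. Suppose that $R$ is \emph{$F$-finite}, that is, $\ph$ is a finite map. Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite{BILMP} proved that $\ph^e_*R$ finitely builds every finite complex when $p^e$ exceeds the codepth of $R$, or when $R$ is locally a complete intersection. They proved the corresponding statement for schemes as well. We remove both restrictions. For finite complexes $M$ and $N$ we show that $\ph_*N$ finitely builds $M$ if and only if $\Supp M\subset\Supp N$ (Theorem \ref{theorem:builds}). On any $F$-finite Noetherian scheme, the first Frobenius pushforward of a compact generator therefore generates the bounded derived category of coherent sheaves (Corollary \ref{cor:schemes}).

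Both goals are reached through one statement, Theorem \ref{theorem:main}. If $K$ is the Koszul complex on generators of the maximal ideal of a local ring, then for every complex $N$ there is an isomorphism in $D(R)$
\[
\ph_*(K\otimes N)\cong\bigoplus_i\Sigma^i\ph_*H_i(K\otimes N).
\]

Our results parallel Kiessling's work on cellular and acyclic classes \cite{Kie}. He proves that a finite complex builds its homology when infinite sums are allowed, and he deduces that the acyclic relation between finite complexes is decided by supports. Without infinite sums this fails: $K$ finitely builds its homology only if $R$ is regular. Our results say that one application of $\ph_*$ repairs both statements.

The acyclic classes of \cite{Kie} are described by recording the first degree in which each prime may occur in the homology. We use a class $\A$ of the same kind, with the weights of a multigrading in place of primes. Every finite stage of a minimal cell complex over a simplicial ring is induced from a graded simplicial ring $U$. Closure under extensions and tensor products shows that $U$ lies in $\A$. The Frobenius map multiplies weights by $p$, and so it moves the attaching maps of the complex to bidegrees in which members of $\A$ have no homology. The remaining steps resemble two devices of Kiessling: finding a retract after tensoring with a quotient ring \cite[Lemma 4.4]{Kie}, and lifting a map to the homology from a localization \cite[Proposition 3.1]{Kie}.

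Several partial results on the first problem were known. Koh and Lee \cite{KL} showed that one value of $e$ suffices if it is large in terms of $R$, and that $\depth R+1$ consecutive vanishing Tor modules are then enough. Dailey, Iyengar and Marley \cite{DIM} treated modules that are not finitely generated. Over complete intersections Avramov and Miller \cite{AM} showed that the vanishing of one Tor module, for any $i,e>0$, suffices. This rigidity fails over Gorenstein rings by \cite{DLM}. We do not decide whether our number $c+1$ can be lowered to $\depth R+1$.

The work closest to ours is \cite{AHIY} and \cite{BILMP}. The idea of splitting $\ph^e_*(K\otimes N)$ is due to Avramov, Hochster, Iyengar and Yao \cite{AHIY}, who did this for large $e$. In \cite{BILMP} the splitting is obtained whenever $p^e$ exceeds the codepth, by regarding $K$ as a simplicial ring, and generation is deduced from it. Our applications follow these papers in outline. What is new is the splitting for $e=1$, and Theorem \ref{theorem:cells} on which it rests. For a complex with two cells, that theorem is the known fact that the Frobenius map kills the higher homotopy groups of a simplicial ring (see \cite[Section 11]{BS}). The ring $U$ is a simplicial relative of the generic rings for complexes used by Hochster \cite{Hoc}.

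\section{Notation and Conventions}\label{section:notation}

The prime $p$ is fixed, and all rings are commutative $\F$-algebras. Complexes are graded homologically and $\Sigma$ is the suspension. Tensor products in derived categories are derived. The complexes finitely built by $N$ form the thick subcategory $\thick(N)$. The support of a complex is the support of its total homology. An object $M$ is an \emph{iterated extension} of $C_1,\dots,C_t$ if there are maps $0=M_0\ra M_1\ra\dots\ra M_t=M$ whose cones are $C_1,\dots,C_t$.

We write $\ph^*$ for derived extension of scalars along $\ph$. On a bounded below complex of free modules it raises the entries of the differentials to the $p$-th power. The functor $\ph_*$ commutes with homology and localization, and there is the projection formula
\begin{equation}\label{eq:projection}
\ph_*(N\otimes\ph^*M)\cong\ph_*N\otimes M.
\end{equation}
The Koszul complex on $\x=x_1,\dots,x_c$ is denoted by $K(\x)$. For any $N$, the complex $K(\x)\otimes N$ is an iterated extension of copies of $N,\Sigma N,\dots,\Sigma^cN$.

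A \emph{simplicial ring} is a simplicial commutative $\F$-algebra. We identify simplicial vector spaces with their normalized chain complexes and write $H_i$ for homotopy groups. A simplicial ring $A$ has a tensor triangulated derived category $D(A)$. The objects without negative homology form the homotopy category of simplicial $A$-modules. In particular, a morphism in $D(A)$ from a cofibrant simplicial module to any simplicial module is represented by a map of simplicial modules. See \cite[II.6]{Qui} and \cite[Chapter 25]{Lur}. The Frobenius map of $A$ is defined in each simplicial degree. It commutes with every map $U\ra A$ of simplicial rings, so there is a natural isomorphism
\begin{equation}\label{eq:basechange}
\ph^*(A\otimes_UY)\cong A\otimes_U\ph^*Y.
\end{equation}

Let $\Lambda$ be the free abelian group with basis $\delta_1,\delta_2,\dots$. Its elements are called \emph{weights}, and \emph{graded} will mean $\Lambda$-graded. Weights do not introduce signs. We put
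\[
w_0=0,\qquad w_s=\delta_1+\dots+\delta_s.
\]
For a graded simplicial ring $U$, the derived category $\Dg(U)$ of graded modules has the same formal properties as above. Forgetting the grading preserves triangles and tensor products. We let $U(\lambda)$ be the free module on one generator of weight $\lambda$, so that
\begin{equation}\label{eq:hom}
\Hom_{\Dg(U)}\big(\Sigma^iU(\lambda),\Sigma^jU(\mu)\big)=H_{i-j}(U)_{\lambda-\mu}.
\end{equation}
An iterated extension $Y$ of objects $\Sigma^{i}U(\lambda)$ is dualizable. Its dual $Y^\vee$ is an iterated extension of the corresponding objects $\Sigma^{-i}U(-\lambda)$, taken in the opposite order.

The Frobenius map of $U$ becomes a graded map once all weights in its source are multiplied by $p$. Regrading modules in the same way and then extending scalars gives an exact functor $\ph^*:\Dg(U)\ra\Dg(U)$. It lifts the ungraded functor $\ph^*$, and
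\begin{equation}\label{eq:weights}
\ph^*U(\lambda)=U(p\lambda).
\end{equation}

\section{An Acyclic Class}\label{section:acyclic}

Following \cite{Kie}, we call a non-empty class of complexes \emph{acyclic} if it is closed under sums, cones and extensions. Here we introduce one such class and show that certain symmetric algebras belong to it.

\begin{definition}
For a weight $\lambda=\sum\lambda_i\delta_i$ with all $\lambda_i\geq0$, put
\[
\nu(\lambda)=\frac12\sum_i\min(\lambda_i,2).
\]
For all other weights put $\nu(\lambda)=\infty$. Let $\A$ be the class of graded complexes $W$ of $\F$-vector spaces such that $H_j(W)_\lambda=0$ whenever $j<\nu(\lambda)$.
\end{definition}

The values of $\nu$ that matter to us are, for $0\leq r<s$,
\begin{equation}\label{eq:nu}
\nu(w_s-w_r)=\frac{s-r}2,\qquad \nu\big(m(w_s-w_r)\big)=s-r\quad\text{for }m\geq2.
\end{equation}

\begin{lemma}\label{lemma:class}
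The class $\A$ is acyclic. It is closed under retracts and tensor products, and it contains $\F$ placed in degree $0$ and weight $0$.
\end{lemma}
\begin{proof}
Closure under cones and extensions follows from the long exact homology sequence in each weight. Closure under tensor products follows from the K\"unneth formula and the inequality $\nu(\lambda+\mu)\leq\nu(\lambda)+\nu(\mu)$. The other statements are immediate.
\end{proof}

For $r\geq0$ and $s\geq r+2$, put $d=s-r-1$ and let $V_{r,s}$ be the simplicial vector space $\F[\Delta^d]/\F[\partial\Delta^d]$, placed in weight $w_s-w_r$. Its homology is one copy of $\F$ in degree $d\geq1$. The next lemma uses only a small part of the classical connectivity estimates for symmetric powers (see \cite[25.2.4]{Lur}), and we check it directly.

\begin{lemma}\label{lemma:sphere}
For every $m\geq0$, the degreewise symmetric power $\Sym^m(V_{r,s})$ belongs to $\A$.
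\end{lemma}
\begin{proof}
This symmetric power is concentrated in weight $m(w_s-w_r)$. The case $m=0$ is clear. The case $m=1$ follows from \eqref{eq:nu}, since $d\geq(d+1)/2$.

Let $m\geq2$. By \eqref{eq:nu} we must show that there is no homology in degrees at most $d$. The space $V_{r,s}$ is zero below degree $d$, and in degree $d$ it is spanned by one element $z$, all of whose faces vanish. So it suffices to show that $z^m$ is a boundary. Write $\partial_i$ and $\sigma_i$ for the faces and degeneracies. Since $d\geq1$, we can form
\[
y=(\sigma_0z)^{m-1}\cdot\sigma_1z.
\]
We have $\partial_0y=0$, because $\partial_0\sigma_1z=\sigma_0\partial_0z=0$. For $i\geq2$ we have $\partial_iy=0$, because $\partial_i\sigma_0z=\sigma_0\partial_{i-1}z=0$. Finally $\partial_1y=z^m$. Hence the boundary of $y$ is $-z^m$.
\end{proof}

\begin{definition}
Let $U$ be a graded simplicial ring. An object of $\Dg(U)$ is \emph{admissible} if it is an iterated extension of objects $\Sigma^{s-r-1}U(w_s-w_r)$ with $r\geq0$ and $s\geq r+2$.
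\end{definition}

\begin{proposition}\label{prop:sym}
Suppose that the graded simplicial ring $U$ belongs to $\A$. Every admissible object of $\Dg(U)$ is isomorphic to a graded simplicial module $M$, cofibrant as an ungraded module, whose degreewise symmetric algebra $\Sym_U(M)$ belongs to $\A$.
\end{proposition}
\begin{proof}
We use induction on the length of the iterated extension. The modules we construct are free in each simplicial degree. For length zero we take $M=0$, and then $\Sym_U(M)=U$.

Suppose that $M'$ has been constructed and that the next cone is $\Sigma^dU(w_s-w_r)$, where $d=s-r-1\geq1$. The next object is then the cone of a morphism $\Sigma^{d-1}U(w_s-w_r)\ra M'$. This morphism is a class in $H_{d-1}(M')$ of weight $w_s-w_r$. Represent it by a map from $\partial\Delta^d$ to that weight component, and attach a free $d$-cell to $M'$ along this map. The result $M$ is cofibrant and represents the cone. It sits in an exact sequence
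\[
0\ra M'\ra M\ra U\otimes_{\F}V_{r,s}\ra0
\]
of graded simplicial modules that are free in each simplicial degree.

Filter $\Sym^m_U(M)$ by the number of factors that lie in $M'$. This is a finite filtration by graded simplicial submodules, with quotients
\[
\Sym_U^{m-j}(M')\otimes_{\F}\Sym^j(V_{r,s}),\qquad0\leq j\leq m.
\]
The first factor is a retract of $\Sym_U(M')$, so it belongs to $\A$. The second belongs to $\A$ by Lemma \ref{lemma:sphere}. By Lemma \ref{lemma:class} each $\Sym^m_U(M)$ belongs to $\A$, and so does their sum.
\end{proof}

\section{Minimal Cell Complexes}\label{section:cells}

In this section we determine the effect of $\ph^*$ on minimal cell complexes. No ring here is required to be Noetherian.

\begin{definition}
A \emph{cell complex} over a simplicial ring $A$ is a sequence of exact triangles in $D(A)$
\begin{equation}\label{eq:cells}
\Sigma^{s-1}A^{b_s}\xrightarrow{\ \alpha_s\ }X^{s-1}\longrightarrow X^s\xrightarrow{\ q_s\ }\Sigma^sA^{b_s},\qquad s\geq0,
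\end{equation}
where $X^{-1}=0$ and the $b_s$ are non-negative integers. The $\alpha_s$ are its \emph{attaching maps}. It is \emph{minimal} if $q_s\alpha_{s+1}=0$ for all $s\geq0$.
\end{definition}

\begin{theorem}\label{theorem:cells}
If $\alpha_s$ is an attaching map of a minimal cell complex over a simplicial ring, then $\ph^*\alpha_s=0$.
\end{theorem}

We postpone the proof and first translate the theorem into a statement about ordinary rings.

\begin{corollary}\label{cor:koszul}
Let $\x=x_1,\dots,x_c$ be elements of a ring $R$. Let $X$ be a non-negative complex of free $R$-modules of finite ranks $b_0,b_1,\dots$, whose differentials have their entries in the ideal $(\x)$. Then in $D(R)$
\[
K(\x)\otimes\ph^*X\cong\bigoplus_{s\geq0}\Sigma^sK(\x)^{b_s}.
\]
\end{corollary}
\begin{proof}
Map $\F[t_1,\dots,t_c]$ to $R$ by $t_i\mapsto x_i$ and to $\F$ by $t_i\mapsto0$. Resolve $\F$ by a simplicial algebra that is polynomial over $\F[t_1,\dots,t_c]$ in each degree, and let $A$ be its base change to $R$. Then $A$ is a simplicial $R$-algebra, $H_0A=R/(\x)$, and $A\cong K(\x)$ in $D(R)$.

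Let $X_{\leq s}$ be the subcomplex of $X$ consisting of the terms of degree at most $s$. The objects $X^s=A\otimes_RX_{\leq s}$ form a cell complex over $A$. Up to sign, $q_s\alpha_{s+1}$ is the matrix of the differential $X_{s+1}\ra X_s$, read in $H_0A$. So this cell complex is minimal.

By Theorem \ref{theorem:cells} and \eqref{eq:basechange}, all the triangles
\[
A\otimes_R\ph^*X_{\leq s-1}\ra A\otimes_R\ph^*X_{\leq s}\ra\Sigma^sA^{b_s}\ra\Sigma A\otimes_R\ph^*X_{\leq s-1}
\]
split. Choose a section of the second map for each $s$. The sections with $s\leq n$ give an isomorphism from $\bigoplus_{s\leq n}\Sigma^sA^{b_s}$ to $A\otimes_R\ph^*X_{\leq n}$. Homology commutes with increasing unions, so all the sections together give an isomorphism from $\bigoplus_s\Sigma^sA^{b_s}$ to $A\otimes_R\ph^*X$.
\end{proof}

The proof of the theorem requires two lemmas. Their purpose is to replace $A$ by a graded ring that belongs to $\A$. Maps to $A$ are always maps of ungraded simplicial rings.

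\begin{lemma}\label{lemma:generic}
Let $U$ be a graded simplicial ring in $\A$ and let $f:U\ra A$ be a map. Let $P$ and $Y$ be dualizable objects of $\Dg(U)$ such that $P\otimes_UY^\vee$ is admissible, and let $\gamma:A\otimes_UP\ra A\otimes_UY$ be a morphism in $D(A)$. Then there are a graded simplicial $U$-algebra $U'$ in $\A$, an extension $f':U'\ra A$ of $f$, and a morphism
\[
\gamma':U'\otimes_UP\ra U'\otimes_UY
\]
in $\Dg(U')$ whose base change along $f'$ is $\gamma$.
\end{lemma}
\begin{proof}
Represent $P\otimes_UY^\vee$ by a module $M$ as in Proposition \ref{prop:sym}, and put $U'=\Sym_U(M)$. Then $U'$ belongs to $\A$. For any simplicial $U$-algebra $B$, adjunction and duality give
\[
\Hom_{D(B)}(B\otimes_UP,B\otimes_UY)\cong\Hom_{D(U)}(P,B\otimes_UY)\cong\Hom_{D(U)}(M,B).
\]
These bijections are natural in $B$. For graded $B$ they also hold in the graded categories, compatibly with forgetting the grading.

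Let $\gamma'$ be the graded morphism that corresponds to the inclusion $\iota:M\ra U'$. The morphism $\gamma$ corresponds to a morphism $M\ra A$ in $D(U)$. As $M$ is cofibrant, the latter is represented by a map $g$ of simplicial $U$-modules. Let $f':U'\ra A$ be the map of $U$-algebras with $f'\iota=g$. By naturality, base change along $f'$ takes $\gamma'$ to $\gamma$.
\end{proof}

\begin{lemma}\label{lemma:model}
Fix a minimal cell complex \eqref{eq:cells} and an integer $n\geq0$. There are a graded simplicial ring $U$ in $\A$, a map $U\ra A$, and exact triangles in $\Dg(U)$
\[
\Sigma^{s-1}U(w_s)^{b_s}\xrightarrow{\ \beta_s\ }Y^{s-1}\longrightarrow Y^s\longrightarrow\Sigma^sU(w_s)^{b_s},\qquad0\leq s\leq n,
\]
with $Y^{-1}=0$, together with isomorphisms $A\otimes_UY^s\cong X^s$ that identify the base changes of these triangles with the triangles \eqref{eq:cells}.
\end{lemma}
\begin{proof}
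For $n=0$ take $U=\F$ and $Y^0=U^{b_0}$. Suppose that the data have been constructed for $n$. Since $q_n\alpha_{n+1}=0$, the map $\alpha_{n+1}$ factors as
\[
\Sigma^nA^{b_{n+1}}\xrightarrow{\ \gamma\ }X^{n-1}\longrightarrow X^n.
\]
Put $P=\Sigma^nU(w_{n+1})^{b_{n+1}}$ and regard $\gamma$ as a morphism $A\otimes_UP\ra A\otimes_UY^{n-1}$.

The object $Y^{n-1}$ is an iterated extension of objects $\Sigma^rU(w_r)$ with $0\leq r\leq n-1$. Hence $P\otimes_U(Y^{n-1})^\vee$ is an iterated extension of objects
\[
\Sigma^{n-r}U(w_{n+1}-w_r),\qquad n+1\geq r+2.
\]
It is therefore admissible, and Lemma \ref{lemma:generic} provides $U'$, $f'$ and $\gamma'$.

Replace $U$ by $U'$ and each $Y^s$ by $U'\otimes_UY^s$. Let $\beta_{n+1}$ be the composite of $\gamma'$ with $Y^{n-1}\ra Y^n$, and let $Y^{n+1}$ be its cone. The base change of $\beta_{n+1}$ to $A$ is $\alpha_{n+1}$. This identification extends to an isomorphism of the two triangles, which completes the induction.
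\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cells}]
Fix $n$ and take the data of Lemma \ref{lemma:model}. We prove by induction on $s\leq n$ that $\ph^*\beta_s=0$ in $\Dg(U)$. For $s=0$ the target of this map is zero.

Suppose that $\ph^*\beta_r=0$ for all $r<s$. The corresponding triangles then split after applying $\ph^*$, and \eqref{eq:weights} gives
\[
\ph^*Y^{s-1}\cong\bigoplus_{0\leq r<s}\Sigma^rU(pw_r)^{b_r}.
\]
The source of $\ph^*\beta_s$ is $\Sigma^{s-1}U(pw_s)^{b_s}$. By \eqref{eq:hom}, this map is a matrix whose entries lie in the groups
\[
H_{s-r-1}(U)_{p(w_s-w_r)},\qquad0\leq r<s.
\]
Since $p\geq2$, formula \eqref{eq:nu} gives $\nu(p(w_s-w_r))=s-r$. As $U$ belongs to $\A$, all these groups vanish. Hence $\ph^*\beta_s=0$.

By \eqref{eq:basechange}, the map $\ph^*\alpha_n$ is isomorphic to $A\otimes_U\ph^*\beta_n$, so it is zero. Since $n$ was arbitrary, the theorem follows.
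\end{proof}

\section{Frobenius and Homological Dimensions of Modules}\label{section:modules}

We can now state the central result.

\begin{theorem}\label{theorem:main}
Let $(R,\m,k)$ be a Noetherian local ring and let $K$ be the Koszul complex on a finite set of generators of $\m$. For every complex $N$ and every $e\geq1$ there is an isomorphism in $D(R)$
\[
\ph^e_*(K\otimes N)\cong\bigoplus_i\Sigma^i\ph^e_*H_i(K\otimes N).
\]
In particular $\Sigma^ik$ is a retract of $\ph^e_*(K\otimes N)$ whenever $H_i(K\otimes N)\neq0$.
\end{theorem}

We record two consequences ahead of the proof. The case $N=R$, $e=1$ of part (1) below is Herzog's theorem with a single Frobenius map.

\begin{corollary}\label{cor:herzog}
Let $R$ be a Noetherian local ring of embedding dimension $c$. Let $M$ and $N$ be finitely generated $R$-modules with $N\neq0$, and let $e\geq1$.
\begin{enumerate}
\item If $\Tor_i^R(M,\ph^e_*N)=0$ for $c+1$ consecutive values of $i\geq0$, then $M$ has finite projective dimension.
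\item If $\Ext^i_R(M,\ph^e_*N)=0$ for $c+1$ consecutive values of $i\geq0$, then $M$ has finite projective dimension.
\item If $\Ext^i_R(\ph^e_*N,M)=0$ for all large $i$, then $M$ has finite injective dimension. For $M=R$ this means that $R$ is Gorenstein.
\end{enumerate}
\end{corollary}
\begin{proof}
Form $K$ on $c$ generators of $\m$ and put $C=\ph^e_*(K\otimes N)$. We have $H_0(K\otimes N)=N/\m N\neq0$, so $k$ is a retract of $C$. Also, $C$ is an iterated extension of copies of $\Sigma^j\ph^e_*N$ with $0\leq j\leq c$.

If the Tor modules in (1) vanish for $n-c\leq i\leq n$, then $H_n(M\otimes C)=0$, and hence $\Tor^R_n(M,k)=0$. If the Ext modules in (2) vanish for $n\leq i\leq n+c$, then $\Hom_{D(R)}(M,\Sigma^nC)=0$, and hence $\Ext^n_R(M,k)=0$. In both cases the minimal free resolution of $M$ is zero from degree $n$ on. In (3) the same reasoning gives $\Ext^n_R(k,M)=0$ for all large $n$. For a finitely generated module this means finite injective dimension.
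\end{proof}

\begin{corollary}\label{cor:flat}
Let $R$ be a Noetherian ring, $M$ any $R$-module, $e\geq1$ and $n\geq0$. If $\Tor_i^R(M,\ph^e_*R)=0$ for all $i>n$, then the flat dimension of $M$ is at most $n+\dim R$.
\end{corollary}
\begin{proof}
The flat dimension of $M$ is the supremum of those $i$ for which $\Tor_i^{R_\q}(M_\q,k(\q))\neq0$ for some prime $\q$, where $k(\q)$ is the residue field \cite[Proposition 5.3.F]{AF}. The hypothesis localizes. So it suffices to show, for $R$ local, that $\Tor^R_i(M,k)=0$ when $i>n+\depth R$.

Form $K$ on $c$ generators of $\m$ and put $h=c-\depth R$. Then $H_hK\neq0$, so $\Sigma^hk$ is a retract of $\ph^e_*K$. Thus $\Tor_i^R(M,k)$ is a retract of $H_{i+h}(M\otimes\ph^e_*K)$. By the hypothesis this group vanishes when $i+h>n+c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Since $\m$ annihilates $H_i(K\otimes N)$, it also annihilates $\ph^e_*H_i(K\otimes N)$. So the last statement follows from the isomorphism. It is enough to construct the isomorphism for $e=1$, as we may then apply $\ph_*^{e-1}$.

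Apply Corollary \ref{cor:koszul} to the minimal free resolution of $k$. Here $b_0=1$, so $K$ is a retract of $K\otimes\ph^*k$. Tensor with $N$ and apply $\ph_*$. By \eqref{eq:projection}, the complex $C=\ph_*(K\otimes N)$ is then a retract of
\[
\ph_*(K\otimes N\otimes\ph^*k)\cong C\otimes k.
\]
The object $C\otimes k$ is represented by a complex of $k$-vector spaces. It is therefore isomorphic to a complex $V$ with zero differential.

Choose $u:C\ra V$ and $v:V\ra C$ with $vu=1$. Since $H(V)=V$, the map $H(u)$ is a map of complexes $\bigoplus_i\Sigma^iH_iC\ra V$. Its composite with $v$ induces the identity on homology, so it is an isomorphism in $D(R)$.
\end{proof}

Unlike the splitting for large $e$ in \cite{AHIY}, the theorem does not extend to other endomorphisms that move $\m$ deep into itself.

\begin{example}
Let $R=\F[x,y]/(x^2,y^{2p})$, and define an endomorphism $\psi$ by $\psi(x)=y^p$ and $\psi(y)=0$. Like $\ph$, it maps $\m$ into $(x^p,y^p)$. The module $M=R/(x)$ has an infinite minimal resolution in which every differential is multiplication by $x$. Extension of scalars along $\psi$ turns these differentials into multiplication by $y^p$, and the resulting complex is again exact in positive degrees. Hence $\Tor^R_i(M,\psi_*R)=0$ for all $i>0$.
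\end{example}

\section{Frobenius and Finite Chain Complexes}\label{section:complexes}

In this last section we show that, after one Frobenius pushforward, finite building is decided by supports. The reader may compare this with \cite[Theorem 6.1 and Corollary 7.4]{Kie}.

\begin{theorem}\label{theorem:builds}
Let $R$ be an $F$-finite Noetherian ring, let $M$ and $N$ be finite complexes, and let $e\geq1$. Then $\ph^e_*N$ finitely builds $M$ if and only if $\Supp M\subset\Supp N$. In particular $\ph_*R$ finitely builds every finite complex.
\end{theorem}

We first deduce the version for a Noetherian scheme $S$. For a closed subset $Z$, let $D_Z\subset D^b(\coh S)$ consist of the complexes supported in $Z$. We use three standard facts.
\begin{enumerate}
\item[(a)] Restriction identifies the Verdier quotient $D^b(\coh S)/D_Z$ with $D^b(\coh(S\setminus Z))$ \cite[Section 2]{Orl}.
\item[(b)] The perfect complexes supported in $Z$ compactly generate the category of complexes with quasi-coherent homology supported in $Z$ \cite[Theorem 6.8]{Rou}.
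\item[(c)] In a compactly generated triangulated category, every compact object lies in the thick subcategory generated by any given set of compact generators \cite[Lemma 2.2]{Nee}.
\end{enumerate}
By (c), a compact generator $G$ of $D_{\mathrm{qc}}(S)$ finitely builds all perfect complexes.

\begin{corollary}\label{cor:schemes}
Let $S$ be an $F$-finite Noetherian scheme over $\F$, let $G$ be a compact generator of $D_{\mathrm{qc}}(S)$, and let $e\geq1$. For every $N$ in $D^b(\coh S)$,
\[
\thick\big(\ph^e_*(G\otimes N)\big)=D_{\Supp N}.
\]
In particular $\thick(\ph_*G)=D^b(\coh S)$.
\end{corollary}
\begin{proof}
Put $C=\ph^e_*(G\otimes N)$ and $\T=\thick(C)$. As $G$ has full support, $G\otimes N$ and $C$ have the same support as $N$. So $\T\subset D_{\Supp N}$. For a perfect complex $P$ we have
\[
P\otimes C\cong\ph^e_*\big((\ph^e)^*P\otimes G\otimes N\big),
\]
and $G$ finitely builds $(\ph^e)^*P\otimes G$. Hence $\T$ is closed under tensoring with perfect complexes.

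We prove that $D_Z\subset\T$ for closed $Z\subset\Supp N$ by Noetherian induction. Assume this for all proper closed subsets of $Z$. Every coherent sheaf supported in $Z$ has a finite filtration whose quotients are ideal sheaves on integral closed subschemes contained in $Z$. We may therefore assume that $Z$ is irreducible. Let $i:Z\ra S$ be the inclusion of the reduced subscheme. A non-zero ideal of $\OO_Z$ has a cokernel of smaller support, so it remains to show that $i_*\OO_Z\in\T$.

Choose an affine open set that meets $Z$, and let $W$ be its complement. By Theorem \ref{theorem:builds}, the restriction of $C$ to this open set finitely builds the restriction of $i_*\OO_Z$. By (a), $i_*\OO_Z$ lies in the thick subcategory generated by $C$ and $D_W$. Let $P$ be a perfect complex supported in $Z$. Tensoring with $P$ takes $C$ into $\T$. It takes $D_W$ into $D_{W\cap Z}$, which lies in $\T$ by induction. Hence $i_*i^*P\cong P\otimes i_*\OO_Z$ belongs to $\T$.

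By (b) and adjunction, the derived pullbacks $i^*P$ are compact generators of $D_{\mathrm{qc}}(Z)$. By (c), the thick subcategory they generate contains $\OO_Z$. Applying $i_*$ gives $i_*\OO_Z\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:builds}]
Put $\T=\thick(\ph^e_*N)$. The complex $\ph^e_*N$ is finite and has the same support as $N$, so the condition on supports is necessary.

A finite complex $M$ is an iterated extension of shifts of modules $R/\q$ with $\q\in\Supp M$. For sufficiency we therefore need to show that $R/\q\in\T$ for all $\q\in\Supp N$. Suppose that this fails, and let $\q$ be maximal among the primes for which it fails. Then $\T$ contains every finite complex supported in $V(\q)\setminus\{\q\}$.

Let $K$ be the Koszul complex on generators of $\q$, and put $C=\ph^e_*(K\otimes N)$. This complex belongs to $\T$ and is supported in $V(\q)$. By Nakayama's lemma $(K\otimes N)_\q\neq0$. Theorem \ref{theorem:main}, applied to $R_\q$, shows that some shift $\Sigma^jk(\q)$ is a retract of $C_\q$. Morphisms between finite complexes commute with localization. After clearing denominators we thus obtain morphisms
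\[
\Sigma^jR/\q\xrightarrow{\ u\ }C\xrightarrow{\ v\ }\Sigma^jR/\q
\]
in $D(R)$ whose composite is an isomorphism at $\q$.

Let $C'\ra C$ be the fiber of $v$. Together with $u$ it gives a morphism
\[
\Sigma^jR/\q\oplus C'\longrightarrow C
\]
between finite complexes supported in $V(\q)$, and this morphism is an isomorphism at $\q$. Its cone is then supported in $V(\q)\setminus\{\q\}$, so it lies in $\T$. Since $C$ lies in $\T$, so does $\Sigma^jR/\q\oplus C'$, and hence so does $R/\q$. This contradicts the choice of $\q$.
\end{proof}

\end{document}
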